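\documentclass[12pt, letterpaper, oneside, reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The combinatorial formula for Schur Q-functions]
{A short proof of the combinatorial formula for
multiparameter Schur Q-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiparameter Schur Q-functions are defined by symmetrization,
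and a theorem of V.~N.~Ivanov expresses them as sums over marked
shifted tableaux. We derive this theorem directly from the definition.
The symmetrization is an alternating function of several polynomials
in one variable, and the branching rule comes out when we subtract
from each of these polynomials a multiple of the next one.
The only other ingredient is one partial fraction expansion.
In the same notation we also give short proofs of Ivanov's Pfaffian
formulas and generating functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Q-functions go back to I.~Schur's work \cite{Sc} on projective
representations of the symmetric groups. They can be described by a
symmetrization formula of Hall-Littlewood type, and also as sums over
marked shifted tableaux \cite[Ch.III, \S8]{Ma}. Extending a definition
of A.~Okounkov, V.~N.~Ivanov \cite{Iv1, Iv2, Iv3} deformed the first
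description by putting $(x-a_1)\cdots(x-a_k)$, with $a_1=0$, in place
of $x^k$. He found that the resulting functions $Q_{\la;a}$ are still
sums over tableaux:
\begin{equation}\label{f-main}
Q_{\la;a}(x_1,\dots,x_n)=\sum_{T}\prod_{(i,j)}
\bigl(x_{|T(i,j)|}-\sgn(T(i,j))\,a_{j-i+1}\bigr).
\end{equation}
The notation is explained in Section~\ref{s-nota}. This
\emph{combinatorial formula} \cite[Theorem~4.3]{Iv3} is the central
result of \cite{Iv3}. The Giambelli-Schur-type formula is deduced from
it there, and the transition coefficients are deduced from the latter.

For the proof of (\ref{f-main}), the arXiv version of \cite{Iv3}
refers to the method of \cite{Iv2}, a separate paper devoted to this
formula. Other approaches were found later. T.~Ikeda and H.~Naruse
\cite{IN} prove a $K$-theoretic generalization by means of divided
differences, the vanishing property and localization. S.~Okada
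\cite[\S\S4, 6]{Ok} obtains the one-variable branching coefficients
as determinants, by way of the Nimmo-type formula and a Pfaffian
formula for skew functions. A.~Hamel and R.~King \cite{HK} evaluate a
more general tableau sum in the case $\ell(\la)=n$, using
non-intersecting paths and determinants.

The present paper contains:
\begin{itemize}
\item A self-contained proof of (\ref{f-main}) for all $\la$, $n$
and $a$ with $a_1=0$. It consists of three elementary rules
(Proposition~\ref{p-rule}) and the computation in
Section~\ref{s-comb}. It uses no Pfaffians, lattice paths or
interpolation. It needs neither the symmetry of the tableau sum, nor
the polynomiality of the symmetrization, nor the case $a=0$; all of
these are consequences.
\item As a supplement, short derivations of the other three results
listed as the main ones in \cite{Iv3}: the Nimmo-type formula, the
generating functions and the Giambelli-Schur-type formula
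(Sections~\ref{s-Nimm}--\ref{s-Giam}). These sections are not used in
the proof of (\ref{f-main}), and their methods are known.
\end{itemize}

Our model is the classical passage from a ratio of two alternants to
the branching rule by subtracting rows and columns; for the factorial
Schur S-functions see \cite{CL} and \cite[\S11]{OO}. The point is that
this device works for the Q-functions as well, although there is in
general no ratio of alternants. Once each polynomial in the
symmetrization is divisible by $z-x_n$, we can discard the variable
$x_n$ at the cost of replacing the factor $z-x_n$ by $z+x_n$. The
division accounts for the entries $n$ of a tableau, and the
multiplication accounts for the entries $n'$.

Two of the three rules are known. Rule a) is essentially
\cite[Proposition~1.1c)]{Iv1}. Rule c) appears in \cite[\S2]{IN},
where the identity behind it is attributed to
\cite[Proposition~2.4]{Iv2}. I have not been able to consult the text
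of \cite{Iv2}, so other individual steps may also have counterparts
there.

\section{Notation and definitions}\label{s-nota}

We fix a sequence $a=(a_k)_{k\ge1}$ of complex numbers with $a_1=0$
and write
$$
\ph_k(z)=(z\mid a)^k=(z-a_1)\cdots(z-a_k),\qquad \ph_0=1.
$$
Throughout, $\la=(\la_1>\dots>\la_l>0)$ is a strict partition of
length $l=\ell(\la)$. Parts beyond the length of a partition are zero.

\begin{defin}\label{d-mult}
For $n\ge l$ the \emph{multiparameter Schur P-function} is
$$
P_{\la;a}(x_1,\dots,x_n)=\frac1{(n-l)!}\sum_{\om\in S(n)}
\prod_{i=1}^l\biggl(\ph_{\la_i}(x_{\om(i)})\prod_{j=i+1}^n
\frac{x_{\om(i)}+x_{\om(j)}}{x_{\om(i)}-x_{\om(j)}}\biggr),
$$
and for $n<l$ it is zero. The \emph{Q-function} is
$Q_{\la;a}=2^lP_{\la;a}$.
\end{defin}

\begin{defin}\label{d-tabl}
The \emph{shifted diagram} of $\la$ consists of the boxes $(i,j)$ with
$1\le i\le l$ and $i\le j\le i+\la_i-1$; here $i$ is the row and $j$
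is the column. A \emph{marked shifted tableau} $T$ of shape $\la$ is a
filling of this diagram by letters $1'<1<\dots<n'<n$ which weakly
increases along rows and down columns, repeats no primed letter in a
row, and repeats no unprimed letter in a column. The set of these
tableaux is denoted by $\Tab(\la,n)$. The subset in which all the
diagonal entries $T(i,i)$ are primed is denoted by $\Tab'(\la,n)$.

With $|m|=|m'|=m$, $\sgn(m)=1$ and $\sgn(m')=-1$, the \emph{weight}
$\wt(T)$ is the product over the boxes in (\ref{f-main}). Thus the
$k$-th box of any row contributes $x_m-a_k$ if it contains $m$, and
$x_m+a_k$ if it contains $m'$.
\end{defin}

\begin{defin}\label{d-brac}
Let $X$ be a finite set of variables, and let $f_1,\dots,f_l$ be
rational functions of $z$ with no poles in $X$. Their coefficients
may depend on any variables, including those of $X$. Put
\begin{equation}\label{f-brac}
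\br{f_1,\dots,f_l}_X=\sum_{(y_1,\dots,y_l)}\ \prod_{i=1}^l
\biggl(f_i(y_i)\prod_{y\in X\setminus\{y_1,\dots,y_i\}}
\frac{y_i+y}{y_i-y}\biggr),
\end{equation}
summed over all sequences of $l$ distinct elements of $X$.
In particular, this bracket is $1$ if $l=0$, and $0$ if $l>|X|$.
\end{defin}

If $X=\{x_1,\dots,x_n\}$, then each such sequence is the beginning of
$(n-l)!$ orderings of $X$. Hence for all $n\ge0$
$$
P_{\la;a}(x_1,\dots,x_n)=\br{\ph_{\la_1},\dots,\ph_{\la_l}}_X .
$$
Let $\ep(m)=1$ for odd $m$ and $\ep(m)=0$ for even $m$.

\begin{propo}\label{p-rule}
\begin{itemize}
\item[a)] The bracket is multilinear and alternating in
$f_1,\dots,f_l$.
\item[b)] If $t\in X$ and $f_1,\dots,f_l$ are polynomials, then
$$
\br{(z-t)f_1,\dots,(z-t)f_l}_X=
\br{(z+t)f_1,\dots,(z+t)f_l}_{X\setminus\{t\}}.
$$
\item[c)] $\br{f_1,\dots,f_l,1}_X=\ep(|X|-l)\,\br{f_1,\dots,f_l}_X$.
\end{itemize}
\end{propo}

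\begin{proof}
a) Multilinearity is clear. Exchange $f_i$ with $f_{i+1}$ and $y_i$
with $y_{i+1}$ in (\ref{f-brac}). The only effect on a term is that
the factor $(y_i+y_{i+1})/(y_i-y_{i+1})$ changes sign.

b) On the left, the terms in which some $y_i$ equals $t$ vanish. In
the other terms, the factor $(y_i+t)/(y_i-t)$ turns $y_i-t$ into
$y_i+t$ for each $i$.

c) Summation over $y_{l+1}$ multiplies the term of $(y_1,\dots,y_l)$
by $\br{1}_Y$, where $Y=X\setminus\{y_1,\dots,y_l\}$. Expansion in
partial fractions with respect to $u$ gives
\begin{equation}\label{f-frac}
\prod_{y\in Y}\frac{u+y}{u-y}=1+\sum_{y\in Y}\frac{2y}{u-y}
\prod_{x\in Y\setminus\{y\}}\frac{y+x}{y-x}.
\end{equation}
At $u=0$ this reads $(-1)^{|Y|}=1-2\br{1}_Y$, so $\br{1}_Y=\ep(|Y|)$.
\end{proof}

\section{Combinatorial formula}\label{s-comb}

\begin{propo}[Branching rule]\label{p-bran}
Suppose $n\ge1$, $l=\ell(\la)\ge1$ and $t=x_n$. Then
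\begin{multline}\label{f-bran}
P_{\la;a}(x_1,\dots,x_n)=\\
\sum_{\nu,\mu}P_{\mu;a}(x_1,\dots,x_{n-1})
\prod_{i=1}^l\biggl(\,\prod_{k=\mu_i+1}^{\nu_i}(t+a_k)
\prod_{k=\nu_i+1}^{\la_i}(t-a_k)\biggr),
\end{multline}
where $\nu$ and $\mu$ run over the strict partitions of length at most
$l$ such that
\begin{equation}\label{f-ineq}
\la_{i+1}<\nu_i\le\la_i,\qquad \mu_i\in\{\nu_i,\,\nu_i-1\}
\qquad(1\le i\le l).
\end{equation}
\end{propo}

\begin{proof}
Put $X=\{x_1,\dots,x_n\}$, $Y=X\setminus\{t\}$, and
$$
d(p,q)=\prod_{k=p+1}^q(t-a_k),\qquad
g_i=\sum_{m=\la_{i+1}+1}^{\la_i}d(m,\la_i)\,\ph_{m-1},\qquad
h_i=(z+t)g_i.
$$
We have $(z\pm t)\ph_{m-1}=\ph_m+(a_m\pm t)\ph_{m-1}$. With the lower
sign the sum telescopes, and the two signs give
\begin{align}
(z-t)g_i&=\ph_{\la_i}-d(\la_{i+1},\la_i)\,\ph_{\la_{i+1}},
\label{f-minu}\\
h_i&=\sum_{m=\la_{i+1}+1}^{\la_i}d(m,\la_i)
\bigl(\ph_m+(t+a_m)\ph_{m-1}\bigr).\label{f-plus}
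\end{align}

In $\br{\ph_{\la_1},\dots,\ph_{\la_l}}_X$ subtract from the $i$-th
argument $d(\la_{i+1},\la_i)$ times the next one, for $i=1,\dots,l-1$
in turn. By rule a) the value does not change. Then (\ref{f-minu}) and
rules c) and b) give
\begin{align*}
P_{\la;a}(X)&=\br{(z-t)g_1,\dots,(z-t)g_{l-1},\ (z-t)g_l+d(0,\la_l)}_X\\
&=\br{h_1,\dots,h_l}_Y+
\ep(n-l+1)\,d(0,\la_l)\,\br{h_1,\dots,h_{l-1}}_Y.
\end{align*}
Split off the term with $\ph_0$ in (\ref{f-plus}), writing
$h_l=\tilde h_l+c\,\ph_0$. Here $c=(t+a_1)\,d(1,\la_l)$, which equals
$d(0,\la_l)$ because $a_1=0$. By rule c) this term contributes
$\ep(n-l)\,c\,\br{h_1,\dots,h_{l-1}}_Y$. Since
$\ep(n-l)+\ep(n-l+1)=1$, we get
\begin{equation}\label{f-last}
P_{\la;a}(X)=\br{h_1,\dots,h_{l-1},\tilde h_l}_Y+
c\,\br{h_1,\dots,h_{l-1}}_Y.
\end{equation}

In other words, $P_{\la;a}(X)$ is obtained by expanding
$\br{h_1,\dots,h_l}_Y$ with the help of (\ref{f-plus}) and erasing the
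last argument whenever it is $\ph_0$. To choose a term of $h_i$ is to
choose $\nu_i=m$ and $\mu_i\in\{m,m-1\}$ as in (\ref{f-ineq}). This
term is $\ph_{\mu_i}$ times the $i$-th factor of the product in
(\ref{f-bran}). The sequence $\nu$ is automatically strict. For $i<l$
we have $\mu_i\ge\la_{i+1}\ge\mu_{i+1}$, so $\mu$ is weakly decreasing
and only $\mu_l$ can be zero. If two of the $\mu_i$ are equal, the
bracket vanishes by rule a). Otherwise it is $P_{\mu;a}(Y)$.
\end{proof}

\begin{theor}[Combinatorial formula, {\cite[Theorem~4.3]{Iv3}}]
\label{t-comb}
For every strict partition $\la$ and every $n\ge0$
\begin{align*}
P_{\la;a}(x_1,\dots,x_n)&=\sum_{T\in\Tab'(\la,n)}\wt(T),\\
Q_{\la;a}(x_1,\dots,x_n)&=\sum_{T\in\Tab(\la,n)}\wt(T).
\end{align*}
\end{theor}

\begin{proof}
We prove the first formula by induction on $n$. Both sides are $1$ if
$\la=\varnothing$, and both are $0$ if $n=0$ and $\la\ne\varnothing$.
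So let $n,l\ge1$.

In a tableau $T\in\Tab'(\la,n)$ the entries less than $n'$ and the
entries less than $n$ fill the shifted diagrams of strict partitions
$\mu\subset\nu\subset\la$. Conversely, take such a pair and a tableau
from $\Tab'(\mu,n-1)$, and fill $\nu/\mu$ with $n'$ and $\la/\nu$ with
$n$. The result belongs to $\Tab'(\la,n)$ exactly when the following
conditions hold.
\begin{itemize}
\item No row contains two letters $n'$. This means
$\mu_i\ge\nu_i-1$ for all $i$.
\item No column contains two letters $n$. This means that for $i<l$
the box just above the last box of row $i+1$ lies in $\nu$, that is,
$\nu_i>\la_{i+1}$.
\item No diagonal box contains $n$. This means $\nu_l>0=\la_{l+1}$.
\end{itemize}
These are the conditions (\ref{f-ineq}), and the weight of the letters
$n'$ and $n$ is the product in (\ref{f-bran}). So the tableau sum
satisfies the recurrence of Proposition~\ref{p-bran}, and the first
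formula follows.

If a diagonal entry of a tableau is $m$ or $m'$, then the other
entries of its column are at most $m'$, and the other entries of its
row are at least $m$. Hence the primes on the $l$ diagonal entries can
be chosen freely. They do not affect the weight, since $a_1=0$. The
second sum is therefore $2^l$ times the first.
\end{proof}

\begin{remar}
The same proof covers the case $a_1\ne0$. The coefficient of the last
bracket in (\ref{f-last}) then becomes
$(t-(-1)^{n-l}a_1)\,d(1,\la_l)$. So the formula for $P_{\la;a}$
remains true if an entry $m'$ in the diagonal box $(i,i)$ is given the
weight $x_m-(-1)^{m-i}a_1$. Tableau formulas for P-functions without
the restriction on $a_1$ are also found in \cite{IN}.
\end{remar}

\section{Nimmo-type formula}\label{s-Nimm}

From now on $X=\{x_1,\dots,x_n\}$. We use two immediate consequences
of (\ref{f-brac}). The first is the recurrence
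\begin{equation}\label{f-recu}
\br{f_1,\dots,f_l}_X=\sum_{i=1}^n f_1(x_i)\,
\br{f_2,\dots,f_l}_{X\setminus\{x_i\}}
\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j}.
\end{equation}
The second is \emph{stability}: $P_{\la;a}(X,0)=P_{\la;a}(X)$, which
holds because $\ph_k(0)=0$ for $k\ge1$. Put
$$
A=\left(\frac{x_i-x_j}{x_i+x_j}\right)_{1\le i,j\le n},\qquad
\Delta(X)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}.
$$
Schur's identity (\cite{Sc}, \cite[Ch.III, \S8]{Ma}) states that
$\pf A=\Delta(X)$ for even $n$.

\begin{theor}\label{t-Nimm}
Suppose $n+l$ is even, and let $B$ be the $n\times l$ matrix
$(f_{l+1-j}(x_i))$. Then
$$
\pf\begin{pmatrix}A&B\\-B^t&0\end{pmatrix}=
\Delta(X)\,\br{f_1,\dots,f_l}_X.
$$
\end{theor}

\begin{proof}
For $l=0$ this is Schur's identity. For $l\ge1$ expand the Pfaffian
along the last column. By induction on $l$ we get
$$
\sum_{i=1}^n(-1)^{i-1}f_1(x_i)\,\Delta(X\setminus\{x_i\})\,
\br{f_2,\dots,f_l}_{X\setminus\{x_i\}}.
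$$
Since $(-1)^{i-1}\Delta(X\setminus\{x_i\})/\Delta(X)$ is the product
over $j\ne i$ in (\ref{f-recu}), the theorem follows.
\end{proof}

Taking $f_i=\ph_{\la_i}$ we obtain \cite[Theorem~3.2]{Iv3}. If $n+l$
is odd, we first adjoin $x_{n+1}=0$, which changes neither $P_{\la;a}$
nor $\Delta$. The case $a=0$ is due to J.~Nimmo \cite{Ni}; for
arbitrary polynomials compare \cite[\S2]{Ok}.

\section{Generating functions}\label{s-gene}

Put $F(u)=\prod_{j=1}^n(u+x_j)/(u-x_j)$. We agree that $Q_{(0);a}=1$,
that $P_{(k,0);a}=P_{(k);a}$ for $k\ge1$, and that
$P_{(k,m);a}=-P_{(m,k);a}$ for all $k,m\ge0$.

\begin{theor}[{\cite[Theorems~8.2 and 8.4]{Iv3}}]
As formal series in $u^{-1}$ and $v^{-1}$,
$$
\sum_{k\ge0}\frac{u\,Q_{(k);a}(X)}{(u\mid a)^{k+1}}=F(u),
$$
\begin{multline*}
4uv(u+v)\sum_{k,m\ge0}
\frac{P_{(k,m);a}(X)}{(u\mid a)^{k+1}(v\mid a)^{m+1}}=\\
u(1+F(u))(1-F(v))-v(1-F(u))(1+F(v)).
\end{multline*}
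\end{theor}

\begin{proof}
Let $\psi_u=z/(u-z)$. Summing the identities
$$
(u-z)\frac{\ph_k(z)}{\ph_{k+1}(u)}=
\frac{\ph_k(z)}{\ph_k(u)}-\frac{\ph_{k+1}(z)}{\ph_{k+1}(u)}
$$
over $k\ge1$, we get $\sum_{k\ge1}u\,\ph_k(z)/\ph_{k+1}(u)=\psi_u$.
So the first formula says that $1+2\br{\psi_u}_X=F(u)$, and this is
(\ref{f-frac}).

In the same way, the left side of the second formula is $4(u+v)S$,
where $S=\br{\psi_u,\psi_v}_X+\br{\psi_u}_X-\br{\psi_v}_X$.
By (\ref{f-recu}) and (\ref{f-frac}),
$$
2\br{\psi_u,\psi_v}_X=
F(v)\Bigl\langle\frac{v-z}{v+z}\,\psi_u\Bigr\rangle_X-\br{\psi_u}_X.
$$
Now substitute
$$
\frac{v-z}{v+z}\,\psi_u=\frac{v-u}{u+v}\,\psi_u-\frac{2v}{u+v}\,\psi_{-v},
\qquad F(-v)=\frac1{F(v)}.
$$
This gives $4S=\frac{v-u}{u+v}\,(F(u)F(v)-1)+F(u)-F(v)$, which is the
required identity divided by $u+v$.
\end{proof}

By stability, both formulas extend to infinitely many variables.
In \cite{Iv3} the statement of the second one is credited to
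A.~Borodin.

\section{Giambelli-Schur-type formula}\label{s-Giam}

We extend the symbol $Q_{(k,m);a}$ to all $k,m\ge0$ by the same
conventions as for $P_{(k,m);a}$.

\begin{theor}[{\cite[Theorem~9.1]{Iv3}}]
Let $r$ be the even one of the numbers $\ell(\la)$ and $\ell(\la)+1$.
Then
$$
Q_{\la;a}=\pf\bigl(Q_{(\la_i,\la_j);a}\bigr)_{1\le i,j\le r}.
$$
\end{theor}

\begin{proof}
By stability we may assume that $n$ is even. Put $f_i=\ph_{\la_i}$ for
$i\le r$. By rules a) and c), $\br{f_1,\dots,f_r}_X=P_{\la;a}$, and
the matrix $C=(\br{f_i,f_j}_X)$ has the entries $P_{(\la_i,\la_j);a}$.

Block elimination turns the Pfaffian in Theorem~\ref{t-Nimm} into
$\pf A\cdot\pf(B^tA^{-1}B)$. Hence
$\br{f_1,\dots,f_r}_X=\pf(B^tA^{-1}B)$. The same identity for two
arguments shows that $B^tA^{-1}B=JC^tJ$, where $J$ is the permutation
matrix reversing the order of $1,\dots,r$. Since $\det J=(-1)^{r/2}$
and $\pf C^t=(-1)^{r/2}\pf C$, we obtain $P_{\la;a}=\pf C$. It remains
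to multiply the $i$-th row and column of $C$ by $2$ for each
$i\le\ell(\la)$.
\end{proof}

This deduction from the Nimmo-type formula is Okada's \cite[\S2]{Ok},
with block elimination in place of the Pfaffian Sylvester identity.

\end{document}
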